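\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sT}{\mathsf T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ob}[1]{\langle #1\rangle_\eps}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\atanh}{arctanh}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\title[Lower bounds for the action of interface motions]
{Sharp lower bounds for the action of interface motions in statistical mechanics models}
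\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the lower bound in the sharp interface limit of the action functionals of the Glauber dynamics with Kac potentials and of the Glauber+Kawasaki process. It holds in every dimension $d\ge2$, with no ansatz on the approximating paths and no regularity assumption on their limit. Paths with bounded action and bounded initial energy converge, along subsequences, to an evolving set of finite perimeter with square integrable velocity and mean curvature. Their action is asymptotically at least the quadratic cost of the deviation from mean curvature flow, with the optimal constant. For Kac potentials we also obtain a nucleation cost. The hypothesis on the initial energy cannot be dropped.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:1}

In an isotropic system with two stable phases and no conservation law, the interface between the phases typically moves by mean curvature on the diffusive scale. Thermal noise can force it along a different path $\Gamma(t)$, $t\in[0,T]$. The probability of this event is expected to decay exponentially, with rate
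\begin{equation}
\label{sac}
S_\mathrm{ac}(\Gamma)=\frac1{4\mu}\int_0^T\!\rmd t\int_{\Gamma(t)}\!\rmd\sigma\,(v-\theta\kappa)^2
\end{equation}
plus the free energy of the interfaces nucleated along the way. Here $\sigma$ is the surface measure, $v$ the normal velocity, $\kappa$ the mean curvature, $\mu$ the mobility, and $\theta$ the transport coefficient.

Bertini, Butt\`a, and Pisante \cite{BBP} derived \eqref{sac} for the Glauber dynamics with Kac potentials and for the Glauber+Kawasaki process. They started from the action functionals $S_\eps$ that govern the large deviations of these models \cite{C,JLV}, where $\eps$ is the width of the interface. For smooth $\Gamma$ they constructed paths whose action converges to $S_\mathrm{ac}(\Gamma)$. They proved the matching lower bound for paths of the form
\begin{equation}
\label{ansatz}
q\big(\eps^{-1}d_\Gamma+\eps Q(t,x,\eps^{-1}d_\Gamma)\big)+\eps R_\eps(t,x)\;,
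\end{equation}
where $q$ is the instanton, $d_\Gamma$ the signed distance, $Q$ a fixed smooth corrector, and $R_\eps$ vanishes uniformly together with some derivatives. Kagaya and Tsunoda \cite{KT} extended the second result to quasi-linear diffusions, under the same ansatz.

An upper bound on probabilities requires a lower bound on the action of \emph{all} paths. This is left open in \cite{BBP}, as is the derivation of curvature and velocity bounds for the limiting interfaces. For Kac potentials the one-dimensional problem is studied in \cite{BDT,BT}. In higher dimensions, the results without an ansatz that we know of concern the Allen--Cahn action \cite{KORV,MR}. Mugnai and R\"oger \cite{MR} proved the general lower bound for $d=2,3$, assuming bounded initial energy. They used the integrality theorem of R\"oger and Sch\"atzle \cite{RS}, which is restricted to these dimensions. An extension of the latter to higher dimensions, under stronger integrability of the diffuse curvature, is given in \cite{NW}.

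Here we remove the ansatz \eqref{ansatz} for both models and for all $d\ge2$. Theorems \ref{thm:kac} and \ref{thm:gk} assume only that the action and the initial energy are bounded. They give compactness, $L^2$ bounds on the velocity and curvature of the limiting interface, and the inequality $\liminf S_\eps\ge S_\mathrm{ac}$. With the recovery sequences of \cite{BBP}, this yields $\Gamma$-convergence at every smooth path. In Section \ref{sec:4} we add the nucleation cost for Kac potentials, and we show that the lower bound is false without the bound on the initial energy.

The Allen--Cahn theory rests on a pointwise bound for the discrepancy, and no analogue is known for Kac potentials. We therefore replace the magnetization, at each time, by the solution of an obstacle problem lying above it, a diffuse version of the minimizing hulls of \cite{HI}. This solution is stable, and a nonlocal form of the argument of Sternberg and Zumbrun \cite{SZ} shows that it is made of planar instantons. The time derivative of the minimum value then measures the velocity of the outermost layer. This prevents several layers from sharing the cost of a displacement.

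To pass from instantons to integral varifolds we use no monotonicity formula. We use instead a non-concentration property of matrix fields with controlled divergence (Lemma \ref{lem:conc}). It is a special case, in quantitative form, of the phenomenon described by the vanishing mass theorem of Gennaioli and Rindler \cite{GR}, and the use of the heat flow in its proof is their idea. Density bounds have been obtained from such estimates, by projection, in the work on the anisotropic Michael--Simon inequality \cite{DP,FT,DGPR}. We also use the strong constancy argument of Allard \cite{A2}, see \cite{DDG}, and the second order rectifiability theorem of Menne \cite{Me}.

We do not identify the $\Gamma$-limit at non smooth paths, where interfaces that are invisible in the limit may contribute to the cost. For Kac potentials we do not prove that the whole limiting energy measure is a varifold. For the Glauber+Kawasaki process we do construct such a varifold, but we obtain no nucleation cost.

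\section{Glauber dynamics with Kac potentials}
\label{sec:2}

Throughout, $d\ge2$, $\bb T^d$ is the unit torus, $\sigma=\mc H^{d-1}$, and $\eps\to0$ along a sequence. Subsequences are not relabeled, and $\wto$ denotes weak convergence of measures.

\subsection{The action functional}

We recall the setting of \cite{BBP}. Let $\beta>1$, let $J,K\ge0$ be smooth radial functions supported in $\{|z|\le\frac12\}$ with $\int J=1$, and let $a\colon\bb R\to(0,\infty)$ be Lipschitz. Set $J_\eps=\eps^{-d}J(\cdot/\eps)$, and define $K_\eps$ likewise. Let $m_\beta>0$ solve $m_\beta=\tanh\beta m_\beta$, and let $W$ be the function on $[-1,1]$ with $W'(m)=\beta^{-1}\atanh m-m$ and $W(\pm m_\beta)=0$. The free energy of $u\colon\bb T^d\to[-1,1]$ is $F^\eps(u)=\int e_\eps(u)\,\rmd x$, where
\[
e_\eps(u)(x)=\frac1\eps\Big[W(u(x))+\frac14\int\!\rmd y\,J_\eps(x-y)\big(u(x)-u(y)\big)^2\Big]\;.
\]
Put
\[
g_\eps(u)=\beta^{-1}\atanh u-J_\eps*u\;,\qquad \alpha_\eps(u)=2a(K_\eps*u)\sqrt{1-u^2}\;,
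\]
so that $\eps^{-1}g_\eps$ is the $L^2$-gradient of $F^\eps$. The Hamiltonian, extended by continuity to $|u|=1$, is
\begin{equation}
\label{ham}
\mc H_\eps(u,\eta)=\frac{\alpha_\eps(u)}{2\beta\eps^2}\Big[\cosh\big(\beta g_\eps(u)-2\beta\eta\big)-\cosh\big(\beta g_\eps(u)\big)\Big]\;.
\end{equation}
With $\mc L_\eps(u,w)=\sup_\eta\{\eta w-\mc H_\eps(u,\eta)\}$, the action of $\varphi\colon[0,T]\times\bb T^d\to[-1,1]$ is
\[
S_\eps(\varphi)=\frac1\eps\int_0^T\!\rmd t\int\!\rmd x\,\mc L_\eps(\varphi,\dot\varphi)
\]
if $\varphi\in W^{1,1}(0,T;L^1)$, and $+\infty$ otherwise.

Let $\tilde J,\tilde K$ be the one-dimensional marginals of $J,K$. The instanton $\bar m$ is the unique increasing solution of $\bar m=\tanh(\beta\tilde J*\bar m)$ with $\bar m(\pm\infty)=\pm m_\beta$ and $\bar m(0)=0$. It is odd, $\bar m'>0$, and $m_\beta-|\bar m|$, $\bar m'$, $|\bar m''|$ are asymptotic to multiples of the same decaying exponential \cite{DOPT,DGP}. The surface tension $\tau$ is its one-dimensional free energy. Setting $\bar\alpha=2a(\tilde K*\bar m)\sqrt{1-\bar m^2}$, the coefficients in \eqref{sac} are
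\[
\mu=\beta N\;,\qquad\theta=\mu\tau\;,\qquad N^{-1}=\int\!\rmd\xi\,\frac{(\bar m')^2}{\bar\alpha}\;.
\]

We shall use the following result of \cite{AB,ABCP}. A sequence with $\sup F^\eps(u_\eps)<\infty$ is precompact in $L^1$. Its limits have the form $m_\beta(2\chi_E-1)$ with $E$ of finite perimeter, and every corresponding limit $\lambda$ of $e_\eps(u_\eps)\rmd x$ satisfies
\begin{equation}
\label{AB}
\lambda\ge\tau|D\chi_E|\;.
\end{equation}

\subsection{Sharp interface limit}

Let $\Omega(t)$, $t\in[0,T]$, be sets of finite perimeter, with indicator $\chi(t,\cdot)$, reduced boundary $\Gamma(t)$, and inner normal $\nu$. We call this path \emph{admissible} if:
\begin{itemize}
\item[(i)] $\chi\in C([0,T];L^1)$ and the perimeters are uniformly bounded;
\item[(ii)] $\partial_t\chi=-v\,\sigma|_{\Gamma(t)}\rmd t$ with $v\in L^2(\rmd\sigma\rmd t)$;
\item[(iii)] for a.e.\ $t$, countably many $C^2$ hypersurfaces cover $\Gamma(t)$ up to a $\sigma$-null set, and their mean curvature vector $\kappa\nu$ is in $L^2(\rmd\sigma\rmd t)$.
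\end{itemize}
The function $\kappa$ is minus the approximate tangential divergence of $\nu$. It is therefore independent of the covering and jointly measurable. Thus \eqref{sac} is defined for admissible paths, and has its usual meaning for smooth ones.

\begin{theorem}
\label{thm:kac}
Assume that $\sup_\eps\{F^\eps(\varphi_\eps(0))+S_\eps(\varphi_\eps)\}<\infty$.
\begin{itemize}
\item[(a)] There is an admissible path such that, along a subsequence, $\varphi_\eps(t)\to m_\beta(2\chi_{\Omega(t)}-1)$ in $L^1(\bb T^d)$, uniformly in $t$.
\item[(b)] Along any such subsequence, $\liminf_{\eps\to0}S_\eps(\varphi_\eps)\ge S_\mathrm{ac}(\Gamma)$.
\end{itemize}
\end{theorem}

For smooth $\Gamma$, \cite[Thm.~2.1(b)]{BBP} provides a sequence with bounded initial energy and $S_\eps(\varphi_\eps)\to S_\mathrm{ac}(\Gamma)$. Hence the bound is attained, and no sequence with bounded initial energy does better than the ansatz \eqref{ansatz}.

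\subsection{Layered sequences}
\label{sec:lay}

This subsection applies to both models. We denote the two phases by $w_-<w_+$ and the instanton by $q$. The \emph{planar instantons} are the functions $q_{\nu,\xi}(z)=q(\nu\cdot z+\xi)$, with $|\nu|=1$ and $\xi\in\bb R$.

Let $\mc X$ be the set of functions on $\bb R^d$ with values in a fixed compact interval and $C^{1,1/2}$ norm at most a fixed constant. It is compact in $C^1_\mathrm{loc}$. We consider sequences $u_\eps$ on $\bb T^d$ whose blow-ups $u_\eps^x(z):=u_\eps(x+\eps z)$ belong to $\mc X$. For a function $\Phi$ on $\mc X$ we write $\ob\Phi(x)=\eps^{-1}\Phi(u_\eps^x)$. Set
\[
k(u)=\dist(u(0),\{w_\pm\})^2+|\nabla u(0)|^2\;.
\]
A continuous $\Phi$ is an \emph{observable} if $|\Phi(u)|\le\int k(u(\cdot+y))\,\varpi(\rmd y)$ for some finite measure $\varpi$ with compact support. The sequence is \emph{tight} if
\begin{equation}
\label{tight}
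\sup_\eps\int\ob k\,\rmd x<\infty\;,\qquad \inf_{\mc U}\limsup_{\eps\to0}\int\ob{k\one_{\mc U}}\,\rmd x=0\;,
\end{equation}
where $\mc U$ runs over the neighborhoods of the two constant functions $w_\pm$.

For a tight sequence, the image of $\eps^{-1}\rmd x$ under $x\mapsto(x,u_\eps^x)$ is bounded on compact subsets of $\bb T^d\times(\mc X\setminus\{w_\pm\})$. Along a subsequence it converges vaguely to a measure $\Pi$, which is invariant under translations of the second variable. By \eqref{tight}, $\ob\Phi\rmd x\wto\int\Phi(u)\,\Pi(\cdot,\rmd u)$ for every observable.

Let $\mc S$ be the support of the second marginal of $\Pi$. It is translation invariant, and a continuous $\Phi\ge0$ with $\int\ob\Phi\rmd x\to0$ vanishes on it. Each neighborhood of an element of $\mc S$ contains $u_\eps^x$ for a set of $x$ of volume at least $c\eps$. Hence, if $\int h_\eps^2=o(\eps)$, each $u\in\mc S$ is a limit of blow-ups $u_\eps^{x_\eps}$ along which $h_\eps^{x_\eps}\to0$ in $L^2_\mathrm{loc}$.

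We call the subsequence \emph{layered} if $\mc S$ consists of planar instantons. By translation invariance there is then a finite measure $V$ on $\bb T^d\times\bb S^{d-1}$ such that, for every observable,
\begin{equation}
\label{lim}
\ob\Phi\,\rmd x\wto\int V(\cdot,\rmd\nu)\int\!\rmd\xi\,\Phi(q_{\nu,\xi})\;.
\end{equation}
Forgetting the sign of $\nu$, we regard $V$ as a $(d-1)$-varifold with weight $\|V\|$. The following criterion is proved in Appendix \ref{app}.

\begin{proposition}
\label{prop:int}
Let $u_\eps$ be layered. Let $e\ge0$ and $\sT$ be a scalar and a matrix observable with $e(q_{\nu,\xi})=\bar e(\xi)>0$ and $\sT(q_{\nu,\xi})=\bar e(\xi)(\Id-\nu\otimes\nu)$. Suppose that
\[
\dive\ob\sT=\eps^{-1}h_\eps\nabla u_\eps\;,\qquad \int h_\eps^2\,\rmd x\le C\eps^3\;.
\]
Then $V$ is an integral varifold with mean curvature $\mathbf H\in L^2(\|V\|)$, and
\[
\eps^{-1}h_\eps\nabla u_\eps\,\rmd x\wto\Big(\int\bar e\,\rmd\xi\Big)\mathbf H\,\|V\|\;.
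\]
\end{proposition}

We recall Menne's theorem \cite{Me}. An integral varifold with locally bounded first variation is covered, up to a $\|V\|$-null set, by countably many $C^2$ submanifolds. On each of them $\mathbf H$ agrees $\|V\|$-a.e.\ with the classical mean curvature.

The velocity will be identified by the next lemma; compare \cite[Props.~3.3, 4.5]{MR}.

\begin{lemma}
\label{lem:vel}
Let $\chi\in BV((0,T)\times\bb T^d)$ be the indicator of a path $\Omega$. Let $\lambda\ge0$ and $\mathbf j$ be finite measures such that $\partial_t\lambda+\dive\mathbf j$ is a finite measure and $|\partial_t\chi|\ll\lambda$. Then $\partial_t\chi=-v\,\sigma|_{\Gamma(t)}\rmd t$ with $v\in L^1$. If also $\mathbf j=\mathbf v\lambda$ and $\sigma|_{\Gamma(t)}\rmd t\ll\lambda$, then $v=\mathbf v\cdot\nu$ a.e.
\end{lemma}

\begin{proof}
Let $\{f=0\}$ be a piece of $C^1$ hypersurface in space-time. Test $\partial_t\lambda+\dive\mathbf j$ with $\delta\zeta\,\eta(f/\delta)$, where $\zeta$ is a test function, $\eta\in C_c^\infty(\bb R)$, and $\eta'(0)=1$. Letting $\delta\to0$ we get $\partial_tf\,\lambda+\nabla f\cdot\mathbf j=0$ on $\{f=0\}$. In particular $\lambda$, and hence $\partial_t\chi$, does not charge $\{f=0,\nabla f=0\}$.

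Up to an $\mc H^d$-null set, the reduced boundary of $\{\chi=1\}$ is covered by countably many such pieces, with matching normal $(n_0,n)$. So $\partial_t\chi$ is concentrated on $\{n\ne0\}$. Since $|\nabla\chi|=\sigma|_{\Gamma(t)}\rmd t$ and $\nu=n/|n|$, both claims follow with $v=-n_0/|n|$.
\end{proof}

\subsection{An obstacle problem}
\label{sec:obs}

In this subsection there is no time variable. Fix $m_*\in(\tanh\beta,1)$. For $u\colon\bb T^d\to[-1,1]$ let $\hat u$ be its truncation at $\pm m_*$, and put
\[
r=u-\tanh(\beta J_\eps*u)\;,\qquad\hat g=g_\eps(\hat u)\;.
\]
Since $|r|\ge m_*-\tanh\beta$ wherever $u\ne\hat u$, we have
\begin{equation}
\label{trunc}
|u-\hat u|\le Cr^2\;,\qquad|\hat g|\le C(|r|+J_\eps*|r|)\;,\qquad F^\eps(\hat u)\le F^\eps(u)\;.
\end{equation}
Define $b$ by $b(\bar m(\xi))=N\bar m'(\xi)/\bar\alpha(\xi)$ and $b(m)=0$ for $|m|\ge m_\beta$. This function is Lipschitz, $b^2\le CW$, and $\int b=1$. Let $\mc B(m)=\int_{-1}^mb$.

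Given a smooth $p>0$ on $\bb T^d$ and $\Lambda\ge1$, consider
\begin{equation}
\label{obs}
U_\eps=\min\Big\{F^\eps(\psi)+\Lambda\int p\,\mc B(\psi)\,\rmd x\;:\;\hat u\le\psi\le1\Big\}\;.
\end{equation}
For small $\eps$ this functional is the integral of a convex function of $\psi$ plus a weakly continuous quadratic form, so minimizers exist. Let $\psi$ be any of them. Truncation shows that $\psi\le m_*$. Set
\[
h=g_\eps(\psi)\;,\qquad P=p\,b(\psi)+\frac h{\eps\Lambda}\;,\qquad Q=\min\{P,\,p\,b(\psi)\}\;.
\]
The first variation gives $P\ge0$, and $P=0$ outside the contact set $\mc C=\{\psi=\hat u\}$. On $\mc C$ we have $h\le\hat g$, because $J\ge0$. Therefore
\begin{equation}
\label{LS}
\begin{gathered}
-\eps\Lambda p\,b(\psi)\le h\le\hat g_+\;,\qquad0\le Q\le p\,b(u)\one_{\mc C}\;,\\
0\le P-Q\le\frac{\hat g_+}{\eps\Lambda}\;,\qquad Q\hat g\ge Qh\ge p\,b(\psi)h\;.
\end{gathered}
\end{equation}
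Comparison with $\hat u$ gives
\begin{equation}
\label{comp}
F^\eps(\psi)+\Lambda\int p\,[\mc B(\psi)-\mc B(u)]\,\rmd x\le F^\eps(u)\;,\qquad\mc B(\psi)\ge\mc B(u)\;.
\end{equation}
Moreover $F^\eps(\psi\wedge\zeta)+F^\eps(\psi\vee\zeta)\le F^\eps(\psi)+F^\eps(\zeta)$, and $\psi\vee\zeta$ is a competitor in \eqref{obs}. Hence, for every $\zeta\colon\bb T^d\to[-m_\beta,m_\beta]$,
\begin{equation}
\label{min}
F^\eps(\psi\wedge\zeta)\le F^\eps(\zeta)+\Lambda\int p\,\mc B(\zeta)\,\rmd x\;.
\end{equation}

We now consider a sequence $u=u_\eps$ such that, for some $M\ge1$,
\begin{equation}
\label{stat}
u_\eps\to m_\beta(2\chi_\Omega-1)\text{ in }L^1\;,\quad e_\eps(u_\eps)\rmd x\wto\lambda\;,\quad\limsup_{\eps\to0}\eps^{-3}\!\int r^2\le M\;.
\end{equation}
We write $\Gamma=\partial^*\Omega$ and omit the index $\eps$ on $\psi,h,P,Q$. The function $\tilde\psi=\tanh(\beta J_\eps*\psi)$ has blow-ups in a fixed space $\mc X$, with values in $[-m_*,m_*]$.

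\begin{lemma}
\label{lem:hull}
Assume \eqref{stat} and fix $p,\Lambda$. Along a subsequence, $\psi\to m_\beta(2\chi_E-1)$ in $L^1$ with $E\supset\Omega$, and $\tilde\psi$ is layered. Its varifold $V$ is integral, $\tau\|V\|(\bb T^d)\le\lambda(\bb T^d)$, and
\begin{equation}
\label{curv}
\eps^{-1}h\nabla\tilde\psi\,\rmd x\wto\tau\mathbf H\|V\|\;.
\end{equation}
On $\Gamma'=\Gamma\cap\partial^*E$ we have $V=\sigma\otimes\delta_{\nu}$, where $\nu$ is the inner normal of $\Omega$. Moreover $\|V\|(\Gamma\setminus\Gamma')=0$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on everything except $\eps$ and the auxiliary parameters introduced below. The convergence of $\psi$ follows from \eqref{comp}. Let $\tilde h=g_\eps(\tilde\psi)=J_\eps*(\psi-\tilde\psi)$. By \eqref{trunc}, \eqref{LS}, and \eqref{comp}, $h$ is bounded and
\begin{equation}
\label{small}
|\psi-\tilde\psi|\le\beta|h|\;,\qquad\|h\|_2+\|\tilde h\|_2=O(\eps^{3/2})\;.
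\end{equation}

\noindent 1) \emph{Tightness.} For every constant $w$,
\begin{equation}
\label{grad}
\eps|\nabla\tilde\psi(x)|\le C\int_{B_1}|\psi(x+\eps z)-w|\,\rmd z\;.
\end{equation}
Some convolution power of $J$ is bounded below on $B_1$. So the triangle inequality gives $\int\!\rmd x\int_{B_1}\rmd z\,|\psi(x+\eps z)-\psi(x)|^2\le C\eps F^\eps(\psi)$. This yields the first condition in \eqref{tight}.

Let $\rho=\big||\tilde\psi|-m_\beta\big|$. Let $A$ be the set of $x$ such that $\tilde\psi^x$ is not within $\delta_0$ of one of the constants $\pm m_\beta$ on $B_1$. Since the blow-ups are uniformly Lipschitz, $|A|\le C\eps$. We have $\tilde\psi=\tanh\beta(J_\eps*\tilde\psi+\tilde h)$ and $\beta(1-m_\beta^2)<1$. Hence, for a small fixed $\delta_0$, there is $c_0<1$ with
\[
\rho\le c_0J_\eps*\rho+C(|\tilde h|+\one_A)\;.
\]
Thus $\rho\le C\mc K*(|\tilde h|+\one_A)$, where $\mc K=\sum_{i\ge0}c_0^iJ_\eps^{*i}$ has bounded mass. It follows that $\int\min\{\rho,\delta\}^2\le C\eps^3+C\delta\eps$. Together with \eqref{grad} and \eqref{small}, this gives the second condition in \eqref{tight}.

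\noindent 2) \emph{The blow-ups are planar instantons.} Let $L\omega=\omega/(\beta(1-\tilde\psi^2))-J_\eps*\omega$. Take $0\le\omega\le C$ with $\int\omega^2\le C\eps$, and compare $\psi$ with $\psi+s\omega$ in \eqref{obs}. After multiplication by $\eps$, the term linear in $s$ and the variation of the term containing $\Lambda$ are $O(s\eps^2)$. The cubic remainder is $O(s^3\eps)$, and replacing $\psi$ by $\tilde\psi$ in the quadratic term costs $O(s^2\eps^2)$. The choice $s=\eps^{1/2}$ gives
\begin{equation}
\label{stab}
\int\omega L\omega\ge-C\eps^{3/2}\;.
\end{equation}
Set $\omega_1=\eps|\nabla\tilde\psi|$ and $\omega_2=\eps\big(J_\eps*|\nabla\tilde\psi|-|J_\eps*\nabla\tilde\psi|\big)\ge0$. From
\begin{equation}
\label{diff}
\frac{\nabla\tilde\psi}{\beta(1-\tilde\psi^2)}=J_\eps*\nabla\tilde\psi+\nabla J_\eps*(\psi-\tilde\psi)
\end{equation}
we get $\|L\omega_1+\omega_2\|_2=O(\eps^{3/2})$. For $\omega=\omega_1+c\,\omega_2$ we therefore have
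\[
\int\omega L\omega\le-\int\omega_1\omega_2-(2c-Cc^2)\int\omega_2^2+O(\eps^2)\;.
\]
Taking $c$ small, \eqref{stab} yields $\int\omega_2^2=O(\eps^{3/2})$.

Consequently every $m\in\mc S$ satisfies $m=\tanh(\beta J*m)$ and $J*|\nabla m|=|J*\nabla m|$. In particular $|\nabla m|=\beta(1-m^2)J*|\nabla m|$. Finite sums of elements of the open symmetric set $\{J>0\}$ cover $\bb R^d$. So either $m$ is constant or $\nabla m$ never vanishes. In the second case, equality in the triangle inequality shows that $\nabla m$ has the direction of $\nabla m(z)$ throughout $z+\{J>0\}$, hence everywhere. Thus either $m\equiv0$, or $m$ is a strictly increasing function of one coordinate with limits in $\{0,\pm m_\beta\}$.

Choose $x_\eps$ such that $\tilde\psi^{x_\eps}\to m$ and $h^{x_\eps}\to0$ in $L^2_\mathrm{loc}$. Apply \eqref{min} with $\zeta=m_\beta$ on $B_{R\eps}(x_\eps)$ and $\zeta=-m_\beta$ elsewhere. In the limit, $\int_{B_R}W(m\wedge m_\beta)\le CR^{d-1}$ for all $R\ge1$. This excludes the value $0$, both as a constant and as a limit. By uniqueness of the instanton, $\tilde\psi$ is layered.

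\noindent 3) \emph{The stress tensor.} For $m\in\mc X$ let $e(m)=W(m(0))+\frac14\int\!\rmd z\,J(z)(m(z)-m(0))^2$ and
\[
\sT(m)=e(m)\Id-\frac12\int\!\rmd z\,J(z)\int_0^1\!\rmd s\,\big[m((1-s)z)-m(-sz)\big]\nabla m((1-s)z)\otimes z\;.
\]
These are observables. Evaluate them on the translates $m(x+\cdot)$. In the divergence of the last term, $z\cdot\nabla_x$ acts as $-\partial_s$. Since $J$ is even, this gives
\[
\begin{split}
\dive\sT&=\nabla e-\frac12\int\!\rmd z\,J(z)[m(x+z)-m(x)][\nabla m(x+z)+\nabla m(x)]\\
&=\big(W'(m)+m-J*m\big)\nabla m\;.
\end{split}
\]
Hence $\dive\ob\sT=\eps^{-1}\tilde h\nabla\tilde\psi$.

On a planar instanton, $\sT=\bar e\,\Id-\bar e_1\,\nu\otimes\nu$ for some function $\bar e_1(\xi)$, because $J$ is radial. The divergence vanishes and both coefficients vanish at infinity, so $\bar e_1=\bar e$. Also $\int\bar e=\tau$. Thus Proposition \ref{prop:int} applies and gives \eqref{curv} with $\tilde h$ in place of $h$.

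Now $\psi-\tilde\psi=\beta(1-\tilde\psi^2)h+O(h^2)$. For $X\in C^1$, move the convolution in $\tilde h$ onto $X\cdot\nabla\tilde\psi$ and use \eqref{diff}, \eqref{small}, and $\|\nabla\tilde\psi\|_2=O(\eps^{-1/2})$. We find $\eps^{-1}\int(\tilde h-h)X\cdot\nabla\tilde\psi=O(\eps)$, which proves \eqref{curv}.

By \eqref{lim} and \eqref{small}, both $e_\eps(\psi)$ and $e_\eps(\psi\wedge m_\beta)$ converge to $\tau\|V\|$. The bound on the total mass follows from \eqref{comp}. Applying \eqref{lim} to $\nabla\mc B(\tilde\psi)$ we also get
\begin{equation}
\label{orient}
D\chi_E=\int\nu\,V(\cdot,\rmd\nu)\;.
\end{equation}

\noindent 4) \emph{Multiplicity on $\Gamma$.} Let $Z$ be a smooth open set with signed distance $d_Z$, positive inside. Use \eqref{min} with $\zeta=\bar m(d_Z/\eps)$, for which $F^\eps(\zeta)\to\tau\sigma(\partial Z)$. Inside $Z$ the energy of $\psi\wedge\zeta$ converges to $\tau\|V\|$, and on $\partial Z$ we bound it below by \eqref{AB}. Denoting by $E^1$ the set of points where $E$ has density one, we obtain
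\begin{equation}
\label{mult}
\|V\|(Z)\le\sigma(\partial Z\setminus E^1)+C|Z|\;.
\end{equation}
Since $E\supset\Omega$, $\sigma$-a.e.\ $x\in\Gamma$ lies either in $E^1$, or in $\partial^*E$ with normal $\nu(x)$. At $\|V\|$-a.e.\ such point, $V$ has tangent plane $\nu(x)^\perp$ with some multiplicity $\Theta$.

Take for $Z$ the ellipsoid centered at $x$ with semiaxes $s$ in this plane and $\eta s$ along $\nu(x)$. By the co-area formula we can let $s\to0$ in such a way that, up to area $o(s^{d-1})$, $E^1$ contains all of $\partial Z$ in the first case and half of it in the second. Letting then $\eta\to0$, \eqref{mult} gives $\Theta=0$ in the first case and $\Theta\le1$ in the second. In view of \eqref{orient}, the proof is complete.
\end{proof}

The quantity that will bound the action from below is
\[
Y_\eps=\beta\int\alpha_\eps(u_\eps)\big(\eps^{-2}Q\hat g-\eps^{-1}Q^2\big)\,\rmd x\;.
\]

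\begin{lemma}
\label{lem:static}
Assume \eqref{stat}. Then $\Gamma$ is covered, up to a $\sigma$-null set, by countably many $C^2$ hypersurfaces, and $\int_\Gamma\kappa^2\rmd\sigma\le CM$. Moreover, with $\|p\|_*^2=\int_{\bb T^d\setminus\Gamma}p^2\,\rmd\lambda$,
\[
\liminf_{\eps\to0}Y_\eps\ge\int_\Gamma(\theta\kappa p-\mu p^2)\,\rmd\sigma-C\big(M^{1/2}\|p\|_*+\|p\|_*^2\big)-M\omega(\Lambda)\;.
\]
Here $C$ depends only on the model. The function $\omega$ depends only on $\Omega,\lambda,p$, and $\omega(\Lambda)\to0$ as $\Lambda\to\infty$.
\end{lemma}

\begin{proof}
Fix $\Lambda$. Within a subsequence realizing the lower limit, choose one as in Lemma \ref{lem:hull} along which all the measures below converge. By \eqref{lim} and the definition of $b$,
\begin{equation}
\label{ab}
\big\|\alpha_\eps(\tilde\psi)b(\tilde\psi)-N\eps|\nabla\tilde\psi|\big\|_2=o(\eps^{1/2})\;.
\end{equation}

\noindent 1) \emph{The set $\Gamma'$ is almost all of $\Gamma$.} Let $\mathfrak s$ be the limit of $Q|\nabla\tilde\psi|\rmd x$. From $Q\le p\,b(\psi)$ we get $\mathfrak s\le p\|V\|$. From \eqref{ab} and $Q\,b(\psi)\le p\,b(u_\eps)^2$ we get $\mathfrak s\le Cp\lambda$.

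Let $X\in C^1$ with $|X|\le1$. Multiply the identity $p\,b(\psi)=Q+(P-Q)-h/(\eps\Lambda)$ by $X\cdot\nabla\tilde\psi$, integrate, and let $\eps\to0$. The left-hand side converges to $\int pX\cdot\rmd D\chi_E$. By \eqref{comp}, this differs from $\int_\Gamma pX\cdot\nu\,\rmd\sigma$ by at most $C_X/\Lambda$, where $C_X$ depends only on $X,p,\lambda$. By \eqref{LS}, the term $P-Q$ contributes at most $C_XM^{1/2}/\Lambda$. By \eqref{curv}, the last term is $\tau/\Lambda$ times the first variation of $V$ along $X$, so it is at most $C_X/\Lambda$. Using Lemma \ref{lem:hull} to bound $\mathfrak s$ on $\Gamma$, we obtain
\[
\int_\Gamma pX\cdot\nu\,\rmd\sigma\le\int_{\Gamma'}p\,\rmd\sigma+C\int_{\bb T^d\setminus\Gamma}p|X|\,\rmd\lambda+\frac{C_XM^{1/2}}\Lambda\;.
\]
Let $X$ approximate $\nu\one_\Gamma$ in $L^1(\lambda)$, and recall \eqref{AB}. We conclude that
\begin{equation}
\label{cover}
\sigma(\Gamma\setminus\Gamma')\le M^{1/2}\omega_0(\Lambda)\;,
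\end{equation}
where $\omega_0$ depends only on $\Omega,\lambda,p$ and vanishes at infinity. Menne's theorem, applied for $\Lambda=1,2,\dots$, now gives the covering of $\Gamma$. It also gives $\mathbf H=\kappa\nu$ a.e.\ on $\Gamma'$.

\noindent 2) \emph{The rates on the contact set.} The function $w=\psi-\hat u\ge0$ satisfies
\[
J_\eps*w=\beta^{-1}(\atanh\psi-\atanh\hat u)-h+\hat g\le Cw+|h|+|\hat g|\;.
\]
Iterate this inequality, and use that $K\le CJ^{*i}$ for some $i$ and that $w=0$ on $\mc C$. We get $\|\one_{\mc C}K_\eps*w\|_2=O(\eps^{3/2})$. With \eqref{trunc} and \eqref{small}, this implies
\begin{equation}
\label{rates}
\big\|\one_{\{Q>0\}}\big(\alpha_\eps(u_\eps)-\alpha_\eps(\tilde\psi)\big)\big\|_2=O(\eps^{3/2})\;.
\end{equation}

\noindent 3) \emph{The limit of $Y_\eps$.} Let $\mathfrak y$ and $\mathfrak z$ be the limits of $\beta\eps^{-2}\alpha_\eps(u_\eps)Q\hat g\,\rmd x$ and $\beta\eps^{-1}\alpha_\eps(u_\eps)Q^2\rmd x$. We have $\beta\int\bar\alpha\,b(\bar m)^2\rmd\xi=\mu$. Hence \eqref{LS}, \eqref{rates}, and the Cauchy--Schwarz inequality give, for bounded Borel $\zeta$,
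\begin{equation}
\label{yz}
\mathfrak z\le\mu p^2\|V\|\;,\qquad\mathfrak z\le Cp^2\lambda\;,\qquad\Big|\int\zeta\,\rmd\mathfrak y\Big|\le C\Big(M\int\zeta^2\rmd\mathfrak z\Big)^{1/2}\;.
\end{equation}
In particular $\mathfrak y$ and $\mathfrak z$ vanish on $\Gamma\setminus\Gamma'$.

Let $\mathfrak h$ be the limit of $\eps^{-1}h|\nabla\tilde\psi|\rmd x$. Use successively $Q\hat g\ge Qh$, \eqref{rates}, $Qh\ge p\,b(\psi)h$, and \eqref{ab}. This gives $\mathfrak y\ge\mu p\,\mathfrak h$. For continuous $X$, \eqref{curv} and \eqref{lim} show that
\[
\Big|\int\zeta\,\rmd\mathfrak h-\tau\int\zeta X\cdot\mathbf H\,\rmd\|V\|\Big|\le C_\Lambda\Big(\int\zeta^2(1-X\cdot\nu)^2\,\rmd V\Big)^{1/2}\;,
\]
with $C_\Lambda$ independent of $X$ and $\zeta$. The inequality extends to bounded Borel $X$ and $\zeta$. Since $V=\sigma\otimes\delta_\nu$ on $\Gamma'$, we find $\mathfrak h=\tau\kappa\sigma$ there. Hence
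\begin{equation}
\label{ylow}
\mathfrak y\ge\theta\kappa p\,\sigma\qquad\text{on }\Gamma'\;.
\end{equation}

For $p=1$, \eqref{yz} and \eqref{ylow} give $\int_{\Gamma'}\kappa_+^2\rmd\sigma\le CM$. Letting $\Lambda\to\infty$, the same bound holds on $\Gamma$. The bound on $\kappa_-$ follows by considering $-u_\eps$. Finally $Y_\eps\to(\mathfrak y-\mathfrak z)(\bb T^d)$. We estimate this by \eqref{ylow} and \eqref{yz} on $\Gamma'$, and by \eqref{yz} outside $\Gamma$. By \eqref{cover}, replacing $\Gamma'$ by $\Gamma$ in the resulting integral costs at most a constant depending on $p$ times $M\omega_0(\Lambda)^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kac}}

We may assume that $S_\eps(\varphi_\eps)$ converges, and we write $\varphi=\varphi_\eps$. The notation $r,\hat g$ now refers to $u=\varphi(t)$.

\noindent 1) \emph{A priori estimates.} Set
\[
\ell=\eps^{-1}\mc L_\eps(\varphi,\dot\varphi)\;,\quad\check\ell=\eps^{-1}\mc L_\eps(\varphi,-\dot\varphi)\;,\quad D_\eps(t)=1+\int(\ell+\check\ell)\,\rmd x\;.
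\]
The symmetry $\eta\mapsto g_\eps(u)-\eta$ of \eqref{ham} gives $\ell-\check\ell=\eps^{-1}g_\eps(\varphi)\dot\varphi$. Therefore
\begin{equation}
\label{rev}
F^\eps(\varphi(t))-F^\eps(\varphi(0))=\int_0^t\!\rmd s\int\!\rmd x\,(\ell-\check\ell)\;.
\end{equation}
The chain rule is justified by truncating $\atanh$, since the positive part of the integrand is integrable and $\dot\varphi=0$ a.e.\ on $\{|\varphi|=1\}$. As $\ell,\check\ell\ge0$, it follows that
\[
\sup_tF^\eps(\varphi(t))+\int_0^TD_\eps\,\rmd t\le C\;.
\]
For bounded $\eta$ we have, uniformly in $u$,
\[
\eps^2\mc H_\eps(u,\eta)=-2a(K_\eps*u)\cosh(\beta J_\eps*u)\,r\eta+O(\eta^2)\;.
\]
By convexity $\ell+\check\ell\ge2\eps^{-1}\mc L_\eps(\varphi,0)$. Choosing in the definition of $\mc L_\eps$ first $\eta$ a small multiple of $r$, and then $\eta=\pm\eps\zeta$, we get
\begin{equation}
\label{young}
\eps^{-3}r^2\le C(\ell+\check\ell)\;,\qquad|\zeta\dot\varphi|\le C(\ell+\check\ell+\eps^{-1}\zeta^2)\quad\text{for }\eps\zeta\text{ bounded}\;.
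\end{equation}

\noindent 2) \emph{Compactness.} Take $\zeta=s\,b(\varphi)$ in \eqref{young}, with $s\le\eps^{-1}$, and optimize in $s$. This gives $\|\mc B(\varphi(t))-\mc B(\varphi(t'))\|_1\le C(|t-t'|^{1/2}+\eps)$. Together with the compactness at fixed times, we obtain the convergence stated in (a) and property (i).

For $\zeta\in C^1(\bb T^d)$,
\begin{multline*}
\frac{\rmd}{\rmd t}\int\zeta\,e_\eps(\varphi)\,\rmd x=\int\zeta(\ell-\check\ell)\,\rmd x\\
+\frac1{2\eps}\iint\!\rmd x\rmd y\,J_\eps(x-y)\big(\zeta(y)-\zeta(x)\big)\big(\varphi(x)-\varphi(y)\big)\dot\varphi(x)\;.
\end{multline*}
Apply \eqref{young} to the function $x\mapsto\int\!\rmd y\,J_\eps(x-y)|\varphi(x)-\varphi(y)|$. The right-hand side is then seen to be bounded by $C\|\zeta\|_{C^1}D_\eps(t)$. By Helly's theorem, along a subsequence, $e_\eps(\varphi(t))\rmd x\wto\lambda_t$ for every $t$. For time dependent test functions, the measure $\lambda=\lambda_t\rmd t$ satisfies $|\int\partial_t\zeta\,\rmd\lambda|\le C(\|\zeta\|_\infty+\|\nabla\zeta\|_\infty)$. By the Hahn--Banach theorem, $\partial_t\lambda+\dive\mathbf j$ is a finite measure for some finite measure $\mathbf j$.

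Using \eqref{young} with $s\,\zeta\,b(\varphi)$ and optimizing in $s$ after the limit, we get $|\int\zeta\,\partial_t\chi|\le C\|\zeta\|_{L^2(\lambda)}$. Lemma \ref{lem:vel} now provides a velocity $v\in L^1(\rmd\sigma\rmd t)$.

For a.e.\ $t$ we have $\liminf D_\eps(t)<\infty$. By \eqref{young}, Lemma \ref{lem:static} applies along a subsequence and gives $\int_{\Gamma(t)}\kappa^2\rmd\sigma\le C\liminf D_\eps(t)$. Property (iii) follows from Fatou's lemma.

\noindent 3) \emph{The derivative of the minimum.} Let $p>0$ be smooth on $[0,T]\times\bb T^d$. Let $U_\eps(t)$ be the minimum \eqref{obs} for the data $\varphi(t)$ and $p(t)$, and let $\psi$ be any minimizer at time $t$. At time $t'$ use the competitor equal to $\hat\varphi(t')$ on $\mc C$ and to $\psi\vee\hat\varphi(t')$ elsewhere. It differs from $\psi$ pointwise by at most $|\hat\varphi(t')-\hat\varphi(t)|$. Hence $U_\eps$ is absolutely continuous.

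Suppose that $U_\eps$ and the $L^1$-valued map $\hat\varphi$ are differentiable at $t$. Then $\|\hat\varphi(t')-\hat\varphi(t)\|_2^2=o(|t'-t|)$. Since $P=0$ outside $\mc C$, a Taylor expansion gives
\[
U_\eps(t')-U_\eps(t)\le(t'-t)\Lambda\int\big(\partial_tp\,\mc B(\psi)+P\,\partial_t\hat\varphi\big)\,\rmd x+o(|t'-t|)\;.
\]
Both signs of $t'-t$ are allowed, so this identifies $U_\eps'(t)$. By \eqref{comp} we may replace $\mc B(\psi)$ by $\mc B(\varphi)$. By \eqref{LS} and \eqref{young} with $\zeta=\hat g/\eps$, we may replace $P$ by $Q$. The result is
\begin{equation}
\label{env}
\Big|\frac{U_\eps'(t)}\Lambda-\int\partial_tp\,\mc B(\varphi)\,\rmd x-\int Q\dot\varphi\,\rmd x\Big|\le\frac{C_p}\Lambda D_\eps(t)\;.
\end{equation}

\noindent 4) \emph{The lower bound.} Split $\ell=\ell^++\ell^-$ according to the sign of $\dot\varphi-\partial_\eta\mc H_\eps(\varphi,0)$, and let $S_\eps^\pm$ be the space-time integrals of $\ell^\pm$. Since $Q\ge0$ and $\mc H_\eps$ is convex in $\eta$,
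\[
\ell^+\ge Q\dot\varphi-\eps^{-1}\mc H_\eps(\varphi,\eps Q)\;.
\]
On $\{Q>0\}$ we have $|\varphi|<m_\beta$, $|g_\eps(\varphi)|\le C|r|$, and $|g_\eps(\varphi)-\hat g|\le CJ_\eps*r^2$. Expanding \eqref{ham} we find
\[
-\eps^{-1}\int\mc H_\eps(\varphi,\eps Q)\,\rmd x\ge Y_\eps(t)-C_p\,\eps D_\eps(t)\;.
\]
Define
\[
R_\eps(t)=\int\ell^+\rmd x-\frac{U_\eps'(t)}\Lambda+\int\partial_tp\,\mc B(\varphi)\,\rmd x\;.
\]
This is a measurable function, which does not depend on the choice of minimizers. By \eqref{env}, $R_\eps\ge Y_\eps-C_p(\eps+\Lambda^{-1})D_\eps$ a.e. Also $Y_\eps\ge-C_pD_\eps^{1/2}$, by \eqref{LS}.

Fix $\delta\in(0,1)$. For large $\Lambda$ and small $\eps$ we have $R_\eps+\delta D_\eps\ge\frac\delta2D_\eps-C_{p,\delta}$. So, at a given $t$, $D_\eps(t)$ is bounded along any subsequence on which $R_\eps+\delta D_\eps$ is bounded above. Along a further subsequence we apply Lemma \ref{lem:static} with $M=C\lim D_\eps(t)$. The terms containing $M$ are absorbed by $\delta D_\eps$, because $\omega$ does not depend on the subsequence. Hence, for a.e.\ $t$,
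\[
\liminf_{\Lambda\to\infty}\liminf_{\eps\to0}(R_\eps+\delta D_\eps)(t)\ge\int_{\Gamma(t)}(\theta\kappa p-\mu p^2)\,\rmd\sigma-\frac C\delta\int_{\bb T^d\setminus\Gamma(t)}p^2\,\rmd\lambda_t\;.
\]
On the other hand, \eqref{comp} gives $U_\eps/\Lambda=\int p\,\mc B(\varphi)\,\rmd x+O(\Lambda^{-1})$ at all times. Thus
\[
\int_0^TR_\eps\,\rmd t=S_\eps^+-\iint p\,\partial_t\mc B(\varphi)\,\rmd x\rmd t+O(\Lambda^{-1})\;,
\]
and the double integral converges to $-\iint pv\,\rmd\sigma\rmd t$. We apply Fatou's lemma in $\eps$ and then along integer $\Lambda$, and obtain
\[
\liminf_{\eps\to0}S_\eps^++C\delta\ge\int_0^T\!\rmd t\int_{\Gamma(t)}\!\rmd\sigma\,\big[(\theta\kappa-v)p-\mu p^2\big]-\frac C\delta\int_0^T\!\rmd t\int_{\bb T^d\setminus\Gamma(t)}p^2\,\rmd\lambda_t\;,
\]
with $C$ independent of $p$ and $\delta$.

Now let $p$ converge, boundedly and $\lambda$-a.e., to $\one_\Gamma\min\{(\theta\kappa-v)_+/(2\mu),i\}$. The last term disappears. By \eqref{AB}, the convergence also holds $\rmd\sigma\rmd t$-a.e. Letting $\delta\to0$ and $i\to\infty$,
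\[
\liminf_{\eps\to0}S_\eps^+\ge\frac1{4\mu}\int_0^T\!\rmd t\int_{\Gamma(t)}\!\rmd\sigma\,(\theta\kappa-v)_+^2\;.
\]
The substitution $\varphi\to-\varphi$, $a\to a(-\,\cdot)$ exchanges $S_\eps^+$ and $S_\eps^-$ and changes the signs of $v$ and $\kappa$. It preserves $\mu$ and $\theta$, since $\bar m$ is odd. This gives the same bound for $S_\eps^-$ with the negative part. Adding the two bounds proves (b). It also shows that $v\in L^2$, which completes the proof of (a). \qed

\section{Glauber+Kawasaki process}
\label{sec:3}

\subsection{Preliminaries}

Let $B,D$ be the birth and death rates of the hydrodynamic equation. They are non-negative polynomials on $[0,1]$ with $B(1)=D(0)=0$. As in \cite{BBP}, we assume that $f:=B-D=-W'$, where $W\ge0$ vanishes only at two points $0<\rho_-<\rho_+<1$ and $W''(\rho_\pm)>0$. For a weakly continuous path $\phi$ with values in $[0,1]$, the action $S_\eps(\phi)$ is the supremum over $H\in C^{1,2}([0,T]\times\bb T^d)$ of
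\begin{equation}
\label{J}
\begin{split}
&\frac1\eps\Big[\int\phi H\,\rmd x\Big]_0^T-\frac1\eps\int_0^T\!\rmd t\int\!\rmd x\,\Big\{\phi\Big(\partial_tH+\frac12\Delta H\Big)+\frac12\phi(1-\phi)|\nabla H|^2\Big\}\\
&\qquad-\frac1{\eps^3}\int_0^T\!\rmd t\int\!\rmd x\,\big\{B(\phi)(\rme^H-1)+D(\phi)(\rme^{-H}-1)\big\}\;.
\end{split}
\end{equation}
The instanton $\bar u$ solves $\frac12\bar u''=W'(\bar u)$ with $\bar u(\pm\infty)=\rho_\pm$. The coefficients in \eqref{sac} are
\[
\theta=\frac12\;,\qquad\mu=\frac{\mc A}{2\|\bar u'\|_2^4}\;,\qquad\mc A=\int\!\rmd\xi\,\big\{\bar u(1-\bar u)(\bar u'')^2+(B+D)(\bar u)(\bar u')^2\big\}\;.
\]
With this value, $1/(4\mu)$ is the constant $C^*$ computed in the proof of \cite[Thm.~3.1]{BBP}, in agreement with \cite{KT}. The formula for $\mu$ displayed before that theorem in the arXiv version is larger by a factor four.

The quasi-potential of this process is not explicit. We measure the initial data by the energy
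\[
\mc E^\eps(u)=\int e_\eps(u)\,\rmd x\;,\qquad e_\eps(u)=\frac\eps4|\nabla u|^2+\frac1\eps W(u)\;,
\]
whose value per unit area on the instanton is $s_0=\frac12\|\bar u'\|_2^2$.

\subsection{Sharp interface limit of the action functional}

\begin{theorem}
\label{thm:gk}
Assume that $\sup_\eps\{\mc E^\eps(\phi_\eps(0))+S_\eps(\phi_\eps)\}<\infty$.
\begin{itemize}
\item[(a)] There is an admissible path such that, along a subsequence, $\phi_\eps(t)\to\rho_-+(\rho_+-\rho_-)\chi_{\Omega(t)}$ in $L^1(\bb T^d)$, uniformly in $t$.
\item[(b)] Along any such subsequence, $\liminf_{\eps\to0}S_\eps(\phi_\eps)\ge S_\mathrm{ac}(\Gamma)$. More precisely,
\[
\liminf_{\eps\to0}S_\eps(\phi_\eps)\ge\frac1{4\mu}\int_0^T\!\rmd t\int\Big|\mathbf v-\frac12\mathbf H\Big|^2\rmd\|V_t\|\;.
\]
Here, for a.e.\ $t$, $V_t$ is an integral varifold with mean curvature $\mathbf H$ and $\|V_t\|\ge\sigma|_{\Gamma(t)}$. The fields $\mathbf H,\mathbf v$ belong to $L^2(\|V_t\|\rmd t)$, and $\partial_t\|V_t\|+\dive(\mathbf v\|V_t\|)$ is a finite measure. On $\Gamma(t)$ we have $\mathbf H=\kappa\nu$ and $\mathbf v\cdot\nu=v$ a.e.
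\end{itemize}
\end{theorem}

For smooth $\Gamma$ the bound is attained by the sequence in \cite[Thm.~3.1(b)]{BBP}. The proof uses the following counterpart, in every dimension, of the integrality theorem of \cite{RS}. Set $h_\eps(u)=-\frac{\eps^2}2\Delta u+W'(u)$.

\begin{lemma}
\label{lem:AC}
Let $u_\eps\in H^2(\bb T^d;[0,1])$ have blow-ups in $\mc X$. Assume that $\mc E^\eps(u_\eps)\le C$ and $\int h_\eps(u_\eps)^2\le C\eps^3$. Then a subsequence is layered, its varifold $V$ is integral, and
\[
e_\eps(u_\eps)\rmd x\wto s_0\|V\|\;,\qquad\eps^{-1}h_\eps(u_\eps)\nabla u_\eps\,\rmd x\wto s_0\mathbf H\|V\|\;.
\]
\end{lemma}

\begin{proof}
The first condition in \eqref{tight} follows from the energy bound. For the second, let $\zeta(s)=s-\rho_\pm$ for $|s-\rho_\pm|\le\delta$, extended continuously, affine between these two intervals and constant outside. Away from the two intervals, $|\zeta'|\le C\delta$ and $W'\zeta\ge-C\delta W$. Multiplying $h_\eps(u_\eps)$ by $\zeta(u_\eps)$ and integrating by parts, we find that the integral of $\ob k$ over $\{\dist(u_\eps,\{\rho_\pm\})\le\delta\}$ is at most $C\delta+o(1)$. So the sequence is tight.

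Let $e=\frac14|\nabla u(0)|^2+W(u(0))$ and $\sT=e\,\Id-\frac12\nabla u(0)\otimes\nabla u(0)$. Then $\dive\ob\sT=\eps^{-1}h_\eps(u_\eps)\nabla u_\eps$, and the smallest eigenvalue of $\sT$ is $\fm(\sT)=W-\frac14|\nabla u|^2$. Every $u\in\mc S$ is a bounded entire solution of $\frac12\Delta u=W'(u)$. Modica's inequality \cite{Mo} states that such solutions satisfy $\frac14|\nabla u|^2\le W(u)$. Hence $\int\ob{\fm(\sT)_-}\rmd x\to0$.

Apply Lemma \ref{lem:conc} to $S=\ob\sT$ and $\vartheta=\ob{|\sT|+k}$ on the sets $\{\dist(u_\eps,\{\rho_\pm\})>\delta\}$, whose volume vanishes. Since $\delta$ is arbitrary, every $u\in\mc S$ satisfies $|\nabla u|^2=4W(u)$ identically.

Such a $u$ is a planar instanton; we recall the argument, see \cite{CGS}. It cannot take the values $\rho_\pm$, for otherwise it would be constant by Gronwall's lemma. It cannot lie above $\rho_+$ or below $\rho_-$, since it would then leave $[0,1]$ along a gradient line. So $z=\bar u^{-1}(u)$ is defined, and $|\nabla z|=1$, $\Delta z=0$. By Bochner's formula $z$ is affine. The sequence is thus layered, and Proposition \ref{prop:int} applies.
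\end{proof}

\subsection{Proof of Theorem \ref{thm:gk}}

We may assume that $S_\eps(\phi_\eps)$ converges, and we write $\phi=\phi_\eps$.

\noindent 1) \emph{Reduction to a forced Allen--Cahn equation.} Fix $\gamma>\max|f'|$ and let $u=u_\eps$ solve the linear problem
\[
\partial_tu-\tfrac12\Delta u+\gamma\eps^{-2}u=\eps^{-2}\big(f(\phi)+\gamma\phi\big)\;,\qquad u(0)=\phi(0)\;.
\]
Since $0\le f(\phi)+\gamma\phi\le\gamma$, we have $0\le u\le1$. By parabolic regularity, $u\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$, and for $t\ge\eps^2$ the blow-ups of $u(t)$ lie in a fixed space $\mc X$.

Put $w=\phi-u$ and $\mc P=-\partial_t-\frac12\Delta+\gamma\eps^{-2}$. Cut off $H$ after a time $t_0\le T$ in \eqref{J} and use the equation for $u$. We obtain
\begin{equation}
\label{dual}
\int(wH)(t_0)\,\rmd x+\int_0^{t_0}\!\!\int w\,\mc PH\le\eps S_\eps(\phi)+\int_0^{t_0}\!\!\int\mc Q(H)\;,
\end{equation}
where
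\[
\mc Q(H)=\tfrac12\phi(1-\phi)|\nabla H|^2+\eps^{-2}\big[B(\phi)(\rme^H-1-H)+D(\phi)(\rme^{-H}-1+H)\big]\;.
\]
Let $G$ solve $\mc PG=\eps^{-2}w$ backward in time, with $G(t_0)=w(t_0)$. Set $\mc N=\|w(t_0)\|_2^2+\eps^{-2}\int_0^{t_0}\|w\|_2^2\,\rmd t$. The maximum principle gives $|G|\le C$, and the energy estimate gives $\iint(|\nabla G|^2+\eps^{-2}G^2)\le C\mc N$. After smoothing the data of this problem, we may take $H=\delta G$ in \eqref{dual}. We get $\delta\mc N\le\eps S_\eps(\phi)+C\delta^2\mc N$, and for small $\delta$
\begin{equation}
\label{w}
\sup_t\|w(t)\|_2^2\le C\eps\;,\qquad\iint w^2\le C\eps^3\;.
\end{equation}
With $h=h_\eps(u)$, the equation for $u$ reads
\[
\eps^2\partial_tu+h=g\;,\qquad g:=f(\phi)-f(u)+\gamma w=(f'(u)+\gamma)w+O(w^2)\;.
\]
Squaring it and using \eqref{w},
\begin{equation}
\label{en}
\sup_t\mc E^\eps(u(t))+\iint\big(\eps(\partial_tu)^2+\eps^{-3}h^2\big)\le C\;.
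\end{equation}

\noindent 2) \emph{The limiting varifolds.} This step follows \cite{MR}, with Lemma \ref{lem:AC} in place of \cite{RS}. By \eqref{en} and the identity
\[
\partial_te_\eps(u)=\eps^{-1}h\,\partial_tu+\tfrac\eps2\dive(\partial_tu\nabla u)\;,
\]
we may assume that $e_\eps(u(t))\rmd x\wto\lambda_t$ for all $t$. We may also assume that $-\frac\eps2\partial_tu\nabla u\wto\mathbf v\lambda$, where $\lambda=\lambda_t\rmd t$ and $\mathbf v\in L^2(\lambda)$. Then $\partial_t\lambda+\dive(\mathbf v\lambda)$ is a finite measure.

The function $\Xi=\int_{\rho_-}^u\sqrt W$ satisfies $|\nabla\Xi|\le e_\eps(u)$ and $|\partial_t\Xi|^2\le e_\eps(u)\,\eps(\partial_tu)^2$. With \eqref{w}, this gives the convergence stated in (a), property (i), $\lambda_t\ge s_0\sigma|_{\Gamma(t)}$, and $|\partial_t\chi|\ll\lambda$. Lemma \ref{lem:vel} gives (ii), with $v=\mathbf v\cdot\nu$.

For a.e.\ $t$, the quantity $\eps^{-3}\int h(t)^2$ is bounded along some subsequence. By Lemma \ref{lem:AC}, $\lambda_t=s_0\|V_t\|$ for an integral varifold $V_t$. Being rectifiable, the unoriented varifold $V_t$ is determined by $\lambda_t$, so it is the same for all such subsequences. By \eqref{en}, the times at which $\eps^{-3}\int h(t)^2>M$ have measure at most $C/M$. By bounded convergence, \eqref{lim} therefore holds in space-time, with limit given by $V_t\rmd t$, for each observable whose integral over $\xi$ is even in $\nu$.

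Applying this to $\sT$, we find that the limit of $\eps^{-1}h\nabla u$ is $\mathbf H\lambda$. By \eqref{en}, $\mathbf H\in L^2(\lambda)$. Menne's theorem gives (iii) and $\mathbf H=\kappa\nu$ on $\Gamma(t)$. Moreover,
\begin{equation}
\label{force}
\eps^{-1}g\nabla u\,\rmd x\rmd t\wto-2s_0\Big(\mathbf v-\frac12\mathbf H\Big)\|V_t\|\rmd t\;.
\end{equation}

\noindent 3) \emph{The optimal constant.} Let $X\in C_c^\infty((0,T)\times\bb T^d;\bb R^d)$ and let $\varrho$ be a smooth radial mollifier with compact support. Put $\varrho_\eps=\eps^{-d}\varrho(\cdot/\eps)$ and $\Psi=\eps X\cdot\nabla(\varrho_\eps*u)$. By density, $H=\eps\Psi$ is allowed in \eqref{dual} with $t_0=T$. Thus
\[
S_\eps(\phi)\ge\iint w\,\mc P\Psi-\eps^{-1}\iint\mc Q(\eps\Psi)\;.
\]
Let $Z=(f'(u)+\gamma)\,\eps\nabla u$. Since $(\gamma-\frac{\eps^2}2\Delta)u=h+f(u)+\gamma u$, the bound \eqref{en} gives
\[
\mc P\Psi=\eps^{-2}X\cdot(\varrho_\eps*Z)+O(\eps^{-1/2})\quad\text{in }L^2((0,T)\times\bb T^d)\;.
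\]
The error collects $\partial_t\Psi$, the term containing $h$, and the terms containing derivatives of $X$. Also, by \eqref{w} and the boundedness of $\eps\nabla u$ on the support of $X$,
\[
\eps^{-1}\iint gX\cdot\nabla u=\eps^{-2}\iint wX\cdot Z+O(\eps)\;.
\]
Therefore
\[
\Big|\iint w\,\mc P\Psi-\eps^{-1}\iint gX\cdot\nabla u\Big|\le C\Big(\eps^{-1}\iint|X|^2|\varrho_\eps*Z-Z|^2\Big)^{1/2}+O(\eps)\;.
\]
By step 2, the right-hand side has a limit as $\eps\to0$, and this limit vanishes as $\varrho$ concentrates at the origin.

In $\mc Q(\eps\Psi)$ we expand the exponentials and replace $\phi$ by $u$. By \eqref{w} this changes $\eps^{-1}\iint\mc Q(\eps\Psi)$ by $O(\eps)$. Step 2 then gives
\[
\lim_{\eps\to0}\eps^{-1}\iint\mc Q(\eps\Psi)=\frac{\mc A_\varrho}2\int_0^T\!\rmd t\int(X\cdot\nu)^2\,\rmd V_t\;.
\]
Here $\mc A_\varrho$ is obtained from $\mc A$ by convolving $\bar u'$ and $\bar u''$ with the marginal of $\varrho$, so it converges to $\mc A$ as $\varrho$ concentrates. Recalling \eqref{force},
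\[
\liminf_{\eps\to0}S_\eps(\phi_\eps)\ge\int_0^T\!\rmd t\int\Big\{-2s_0X\cdot\Big(\mathbf v-\frac12\mathbf H\Big)-\frac{\mc A}2|X|^2\Big\}\rmd\|V_t\|\;.
\]
We take the supremum over $X$. Since $2s_0^2/\mc A=1/(4\mu)$, this proves (b). \qed

\section{Nucleation events and hidden interfaces}
\label{sec:4}

For Kac potentials, reversibility turns Theorem \ref{thm:kac} into a bound that also counts the creation of new interfaces.

\begin{theorem}
\label{thm:nucl}
In the setting of Theorem \ref{thm:kac}(b), assume also that $F^\eps(\varphi_\eps(0))\to\tau\Per\Omega(0)$. Then
\[
\liminf_{\eps\to0}S_\eps(\varphi_\eps)\ge S_\mathrm{ac}(\Gamma)+\tau\sup_{t\in[0,T]}\Big\{\Per\Omega(t)-\Per\Omega(0)+\int_0^t\!\rmd s\int_{\Gamma(s)}\!\rmd\sigma\,\kappa v\Big\}\;.
\]
\end{theorem}

\begin{proof}
Fix $t$. By \eqref{rev}, the action of $\varphi_\eps$ on $[0,t]$ equals the action of the time reversed path plus $F^\eps(\varphi_\eps(t))-F^\eps(\varphi_\eps(0))$. The reversed path satisfies the hypothesis of Theorem \ref{thm:kac}, and its limit has velocity $-v$. By that theorem and \eqref{AB}, the lower limit of the action on $[0,t]$ is at least
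\[
\frac1{4\mu}\int_0^t\!\rmd s\int_{\Gamma(s)}\!\rmd\sigma\,(v+\theta\kappa)^2+\tau\big[\Per\Omega(t)-\Per\Omega(0)\big]\;.
\]
Since $\theta=\mu\tau$, we have $(v+\theta\kappa)^2=(v-\theta\kappa)^2+4\mu\tau\kappa v$. It remains to add the bound given by Theorem \ref{thm:kac} on $[t,T]$.
\end{proof}

The expression in braces is constant along smooth evolutions. It increases by twice the area of a double sheet when one is nucleated. So, for piecewise smooth paths whose only singularities are nucleations, Theorem \ref{thm:nucl} gives the lower bound $S_\mathrm{ac}+S_\mathrm{nucl}$ proposed in \cite{BBP}.

In general one cannot charge every nucleation, because of the hidden boundaries discussed in \cite{MR}. Consider the slabs $\{|x_1|<l(t)\}$, where $0\le l<\frac14$ is smooth and vanishes on an intermediate time interval. This path is the limit of the smooth paths with half-width $l+\delta$, all of which have the same $S_\mathrm{ac}$. Hence the slab can reopen with no nucleation cost.

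Hidden interfaces also explain the hypothesis on the initial energy.

\begin{proposition}
\label{prop:nec}
For each of the two models there are a smooth path with $S_\mathrm{ac}(\Gamma)>0$ and a sequence that converges to it in $L^1$, uniformly in time, and whose action tends to zero.
\end{proposition}

\begin{proof}
Let $\Omega(t)=\{0<x_1<l(t)\}$, with $l(t)=\frac14+\frac t{4T}$. For a large integer $i$, let $s_i$ be smooth and nondecreasing, equal to $1/i$ on $(-\infty,0]$ and to $1-1/i$ on $[1,\infty)$, with $s_i'\le2$. Let $y$ run over $i^{-2}\bb Z\cap(\frac18,\frac34)$, and set
\[
\Omega^i(t)=\Big\{0<x_1<\frac18\Big\}\cup\bigcup_y\Big\{y<x_1<y+i^{-2}s_i\big(i(l(t)-y)\big)\Big\}\;.
\]
These are smooth paths, and $\Omega^i(t)\to\Omega(t)$ in $L^1$, uniformly in $t$. All their faces are flat. At each time at most $i+1$ faces move, each with speed at most $C/i$. Hence $S_\mathrm{ac}(\partial\Omega^i)\le C/i$. A diagonal choice among the recovery sequences of \cite{BBP} for the paths $\Omega^i$ gives the required sequence.
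\end{proof}

\appendix
\section{}
\label{app}

For a square matrix $S$, let $|S|$ be its Euclidean norm and $\fm(S)=\min_{|n|=1}n\cdot Sn$. The function $\fm$ is concave and positively homogeneous. As explained in the Introduction, the next lemma belongs to the circle of results in \cite{GR,FT,DGPR}. We include a direct proof of the form we need.

\begin{lemma}
\label{lem:conc}
Let $\vartheta_j$ and $S_j$ be scalar and $m\times m$ matrix fields on $\bb T^m$ such that $|S_j|\le\vartheta_j$, $\dive S_j\in L^1$, and
\[
\sup_j\int\Big(\vartheta_j+\frac{|\dive S_j|^2}{\vartheta_j}\Big)<\infty\;.
\]
If $A_j$ are Borel sets with $|A_j|\to0$, then $\limsup_j\int_{A_j}\fm(S_j)_+\le\limsup_j\int\fm(S_j)_-$.
\end{lemma}

\begin{proof}
Drop the index $j$. Let $\vartheta$, $S$, and $f=\dive S$ evolve by the heat equation for $t\in[0,1]$, and put $M=S/\vartheta$. By Jensen's inequality, $|M|\le1$ and $\int|f|^2/\vartheta$ stays bounded. Moreover $(\partial_t-\Delta)(|S|^2/\vartheta)=-2\vartheta|\nabla M|^2$. Therefore $E=\vartheta|\nabla M|^2+|f|^2/\vartheta$ satisfies $\int_0^1\!\int E\le C$.

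Fix $\eta,\delta\in(0,1)$. From $M\nabla\vartheta=f-\vartheta\dive M$ we get $|\nabla\vartheta|^2/\vartheta\le C\eta^{-2}E$ on the open set $O=\{\fm(S)>\eta\vartheta\}$. So the function $G=\eta\vartheta+\delta\vartheta\log(1+\vartheta)$ satisfies $(\partial_t-\Delta)G\ge-C_0\delta\eta^{-2}E$ on $O$.

For $t_0>0$, let $z$ solve $(\partial_t-\Delta)z=C_0\delta\eta^{-2}E$ with $z(t_0)=0$. Then $G+z$ is a supersolution of the heat equation on $O$. The function $\fm(S)+z$ is a supersolution everywhere, being a minimum of supersolutions. Outside $O$ we have $\fm(S)<G$. It follows that $\min\{\fm(S),G\}+z$ is a supersolution everywhere, so its integral is nondecreasing.

At $t=1$ the function $\vartheta$ is uniformly bounded. Letting $t_0\to0$ we obtain, for the initial fields,
\[
\int\min\{\fm(S),G\}\le C(\eta+\delta\eta^{-2})\;.
\]
The integrand is at least $-\fm(S)_-$, and it equals $\fm(S)$ where $\vartheta\ge\rme^{1/\delta}$. Hence
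\[
\int_A\fm(S)_+\le\int\fm(S)_-+C(\eta+\delta\eta^{-2})+\rme^{1/\delta}|A|\;.
\]
Let $j\to\infty$, then $\delta\to0$, and finally $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:int}]
Put $\bar\tau=\int\bar e$, and let $\varsigma$ be a limit of $\eps^{-3}h_\eps^2\rmd x$. By \eqref{lim}, $\ob\sT\rmd x\wto\bar\tau\int(\Id-\nu\otimes\nu)V(\cdot,\rmd\nu)$. Also
\begin{equation}
\label{divT}
|\dive\ob\sT|^2\le\eps^{-3}h_\eps^2\,\ob k\;.
\end{equation}
This gives the existence of $\mathbf H\in L^2(\|V\|)$ and the stated convergence. It remains to prove that $V$ is integral.

\noindent 1) \emph{Rectifiability.} Consider balls centered at a point $x_0$. For $\|V\|$-a.e.\ $x_0$, the ratio $\varsigma(B_r)/\|V\|(B_r)$ is bounded as $r\to0$, and $\|V\|(B_{3r})\le C\|V\|(B_r)$ along a sequence $r=r_j\to0$. Suppose that at such a point $\|V\|(B_r)=o(r^{d-1})$.

Let $\zeta$ be a cut-off function of $B_r$ in $B_{2r}$. Along a subsequence of radii there is a coordinate $i$ with $\int\zeta^2\nu_i^2\,\rmd V\ge\|V\|(B_r)/d$. Let $\sT'$ be obtained from $\sT$ by deleting row and column $i$, and set
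\[
S=\int\zeta^2\ob{\sT'}\,\rmd x_i\;,\qquad\vartheta=\int\zeta^2\ob{|\sT|+k}\,\rmd x_i\;.
\]
Regard $S$ and $\vartheta$ as measures, divide them by $\|V\|(B_r)$, and carry them to $\bb T^{d-1}$ by a dilation of ratio $1/(6r)$. The derivative in $x_i$ integrates to zero. So \eqref{divT} and the Cauchy--Schwarz inequality give
\[
\limsup_{\eps\to0}\int\Big(\vartheta+\frac{|\dive S|^2}\vartheta\Big)\le C\,\frac{\|V\|(B_{3r})+r^2\varsigma(B_{3r})}{\|V\|(B_r)}\le C\;.
\]

Let $I_0$ be a compact interval of positive length in $(w_-,w_+)$. Let $A$ be the dilated projection of $B_{2r}\cap\{u_\eps\in I_0\}$. Each point where $u_\eps\in I_0$ is the center of a ball of radius $\eps$ on which the integral of $\ob k$ is at least $c\eps^{d-1}$. By Vitali's covering lemma,
\[
\limsup_{\eps\to0}|A|\le Cr^{1-d}\|V\|(B_{3r})\;,
\]
which vanishes as $r\to0$.

On a planar instanton $\fm(\sT')=\bar e\,\nu_i^2$. By the concavity of $\fm$ and \eqref{lim}, as $\eps\to0$ we have $\int\fm(S)_-\to0$ and $\liminf\int_A\fm(S)_+\ge c>0$, with $c$ independent of $r$. Choosing $\eps$ small enough for each $r_j$, we contradict Lemma \ref{lem:conc}.

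Thus $\|V\|$ has positive upper $(d-1)$-density almost everywhere. By Allard's theorem \cite[5.5]{A1}, a varifold with this property and with bounded first variation is rectifiable.

\noindent 2) \emph{Integrality.} Take a point where $V$ has a tangent plane, say $\{x_d=0\}$, with multiplicity $\Theta$, and where $\varsigma(B_r)=O(r^{d-1})$. This holds $\|V\|$-a.e. Rescaling space by $r$ replaces $\eps$ by $\eps/r$ and multiplies $\eps^{-3}\int h_\eps^2$ by $r^{3-d}$. By a diagonal argument, we may therefore assume that the hypotheses hold in the cube $(-\frac12,\frac12)^d$ with $\|V\|=\Theta\,\sigma|_{\{x_d=0\}}$ and $\nu=\pm\mathrm e_d$.

Let $\zeta=\zeta_1(x')\zeta_2(x_d)\ge0$ be a non-zero smooth function supported in the cube, with $\zeta_2=1$ on $[-\frac14,\frac14]$. Taking $i=d$ in the definition of $\sT'$, set
\[
\vartheta_\eps=\int\zeta\ob e\,\rmd x_d\;,\qquad S_\eps=\int\zeta\ob{\sT'}\,\rmd x_d=\vartheta_\eps\Id+E_\eps\;.
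\]
By \eqref{lim}, $\|E_\eps\|_1\to0$, and $\dive S_\eps$ is bounded in $L^1$.

We now argue as in \cite{A2,DDG}. On $\bb T^{d-1}$ write $\vartheta_\eps=a_\eps+b_\eps$, where
\[
a_\eps=\int\vartheta_\eps+\Delta^{-1}\dive\dive S_\eps\;,\qquad b_\eps=-\Delta^{-1}\dive\dive E_\eps\;.
\]
The sequence $a_\eps$ is precompact in $L^1$. The function $b_\eps$ has mean zero, and it tends to zero in measure by the weak $(1,1)$ bound for singular integrals. Since $b_\eps\ge-|a_\eps|$, its negative part is equi-integrable. Hence $\|b_\eps\|_1\to0$, and
\begin{equation}
\label{strong}
\vartheta_\eps\to\bar\tau\Theta\zeta_1\quad\text{in }L^1\;.
\end{equation}

Given $\delta>0$, choose a continuous $\omega\ge0$, supported in a compact interval $I\subset(w_-,w_+)$, with $\int\omega=\bar\tau$ and $\int|\omega(q)q'-\bar e|\,\rmd\xi\le\delta$. Put
\[
n_\eps(x')=\int\zeta_2\,\omega(u_\eps)|\partial_du_\eps|\,\rmd x_d\;.
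\]
By \eqref{lim}, $\limsup\|\vartheta_\eps-\zeta_1n_\eps\|_1\le C\delta$.

On each vertical line, call a component of $\{u_\eps\in I\}$ good if it lies in $\{|x_d|<\frac14\}$ and $u_\eps$ crosses $I$ monotonically on it. Each good component contributes exactly $\bar\tau$ to $n_\eps$. The planar instantons with $\nu=\pm\mathrm e_d$ and value at the origin in $I$ form a compact set. If $u_\eps(x)\in I$, $|x_d|<\frac18$, and $u_\eps^x$ lies in a suitable fixed neighborhood of this set, then $x$ belongs to a good component for small $\eps$.

For all other $x$ in the support of $\zeta$ with $u_\eps(x)\in I$, the pair $(x,u_\eps^x)$ lies in a fixed compact set of $\Pi$-measure zero. The contribution of these points to $\zeta_1n_\eps$ therefore vanishes in $L^1$. Comparing with \eqref{strong}, we find $\dist(\Theta,\bb Z)\le C\delta$. Since $\delta$ is arbitrary, $\Theta$ is an integer.
\end{proof}

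\end{document}
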